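# Fields with free operators, without jet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moosa and Scanlon proved that the theory of fields with free operators in characteristic zero has a model companion, which is simple and satisfies the Zilber dichotomy for finite-dimensional minimal types. We give a short, complete proof. The theory of jet spaces is replaced by a linear disjointness theorem, proved by differentiating a shortest linear relation. The argument also gives the canonical base property, and it needs no assumption on the residue fields of the algebra defining the operators.

## 1. Introduction

### Setting

Fix a field $A$ of characteristic zero, a finite-dimensional commutative $A$-algebra $D$, and an $A$-algebra homomorphism $\pi:D\to A$. Fix a basis $\epsilon_0,\dots,\epsilon_{\ell-1}$ in which $\pi$ is the first coordinate. Put $\mathcal D(R)=R\otimes_A D$. This is the data of a finite free algebra scheme in [MS].

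A *$\mathcal D$-field* is a field $K\supseteq A$ with an $A$-algebra homomorphism $e:K\to\mathcal D(K)$ such that $\pi e=\mathrm{id}$. Write $e(x)=\sum_j\partial_j(x)\epsilon_j$. The language is that of $A$-algebras together with the operators $\partial_j$.

Suppose $K$ contains an algebraic closure $\bar A$ of $A$. The quotient of $\mathcal D(\bar A)$ by its nilradical is a finite power of $\bar A$. Base change gives a surjection with nilpotent kernel
$$(\pi_0,\dots,\pi_t):\mathcal D(K)\to K^{t+1},\qquad \pi_0=\pi .$$
The $\pi_i$ are all the $K$-algebra homomorphisms $\mathcal D(K)\to K$. They are linear forms with coefficients in $\bar A$. The maps $\sigma_i=\pi_ie$ are endomorphisms of $K$.

Call a $\mathcal D$-field *inversive* if it contains an algebraic closure of $A$ and every $\sigma_i$ is onto. Call it *closed* if it is inversive and algebraically closed.

For a polynomial $f$, obtain $f^e$ and $f^{\sigma_i}$ by applying $e$ and $\sigma_i$ to its coefficients. For a variety $X\subseteq K^n$ over a closed $K$, put $X^{\sigma_i}=\sigma_i(X)$ and
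$$\tau X=\{y\in\mathcal D(K)^n=K^{n\ell}: f^e(y)=0\text{ for all }f\in I(X)\}.$$
It suffices to let $f$ range over generators of $I(X)$. Since $\pi_i(f^e(y))=f^{\sigma_i}(\pi_iy)$, we have $\pi_i(\tau X)\subseteq X^{\sigma_i}$.

**Theorem 1** (Moosa–Scanlon [MS]).

1. *The theory of $\mathcal D$-fields has a model companion $\mathcal D\text{-}\mathrm{CF}_0$. Its models are the closed $\mathcal D$-fields $K$ satisfying:*

   (G) *If $X\subseteq K^n$ and $Y\subseteq\tau X$ are irreducible varieties and $\pi_i(Y)$ is Zariski dense in $X^{\sigma_i}$ for every $i$, then $e(a)\in Y$ for some $a\in X$.*

*Let $\mathbb U$ be a monster model of any completion, with field of constants $C=\{x:e(x)=x\otimes1\}$.*

2. *The theory of $\mathbb U$ is simple. The set $\operatorname{acl}(S)$ is the smallest closed $\mathcal D$-subfield containing $S$. Nonforking independence $a\downarrow_Sb$ holds exactly when $\operatorname{acl}(Sa)$ and $\operatorname{acl}(Sb)$ are linearly disjoint over $\operatorname{acl}(S)$. The independence theorem holds over closed fields.*

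3. *(Canonical base property.) If $\operatorname{tp}(a/k_0)$ is finite-dimensional and $L\supseteq k_0$ is closed, there is a finite tuple $b$ from $L$ such that $a\downarrow_{k_0b}L$ and $\operatorname{tp}(b/k_0a)$ is almost internal to $C$.*

4. *(Zilber dichotomy.) Every finite-dimensional type of SU-rank one is one-based or almost internal to $C$.*

Here $k_0$ is any small substructure, and the terms have their usual meanings:

- $\operatorname{tp}(a/k_0)$ is *finite-dimensional* if the substructure generated by $k_0a$ has finite transcendence degree over $k_0$.
- $\operatorname{tp}(b/S)$ is *almost internal to $C$* if $b\in\operatorname{acl}(Bc)$ for some $B\supseteq S$ with $b\downarrow_SB$ and some tuple $c$ from $C$.
- A type $p$ over $k_0$ is *one-based* if $\operatorname{Cb}(a/M)$ is bounded over $k_0a$ for every finite tuple $a$ of realisations of $p$ and every model $M\supseteq k_0$.

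In (3), $\operatorname{Cb}(a/L)$ is bounded over $k_0b$. So if $L$ is interalgebraic over $k_0$ with this canonical base, then $L=\operatorname{acl}(k_0b)$. This gives the formulation in [MS, §6.4].

### Previous proofs

The hard part of Theorem 1 is (4). For differential fields it is due to Hrushovski and Sokolović [HS], using Zariski geometries. For difference fields it is due to Chatzidakis and Hrushovski [CH], using ramification.

The simplest earlier method I know is that of Pillay and Ziegler [PZ]. They make the jet spaces of every order into differential or difference modules and trivialise these over the constants. They then recover a variety, and hence a canonical base, from all its jets. A recent concise account is [L].

For general $\mathcal D$, this method is carried out in [MS, §6], in about eleven pages that rest on two earlier papers [MS1, MS2]. It requires iterative Hasse–Schmidt systems, generic points of Hasse–Schmidt varieties, maps interpolating between jets and prolongations, and a finiteness theorem for jet spaces. The proofs in [MS] assume that all residue fields of $D$ equal $A$. An appendix sketches how to remove this assumption from (1).

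Later work treats other classes of operators [BHKK, DL, G] and gives abstract criteria for simplicity [BM, LM]. I know of no proof of (3) or (4) for general $\mathcal D$ that avoids jet spaces.

### What is new

We derive (3) and (4) from the following statement, in which $BC$ denotes a compositum of fields.

**Theorem 2.** *Let $k\subseteq F$ be small closed subfields of $\mathbb U$ with $\operatorname{trdeg}(F/k)$ finite. There is a small closed $B\supseteq F$ such that, for every small closed $L\supseteq k$, the fields $BC$ and $L$ are linearly disjoint over $BC\cap L$.*

The proof (Section 5) takes about a page and uses only first derivatives. It needs none of the machinery above, no description of canonical bases, and no elimination of imaginaries. Even for one derivation or one automorphism, it removes the higher jets and the recovery of a variety from them that [PZ] requires.

Its ingredients are classical. Solving a linearised equation by a fundamental matrix is also central to [PZ]; see [P] for the relation with Lie derivatives. Differentiating a shortest relation is the standard proof of linear disjointness from constants [K]. The new step is to apply this device to *derivations that commute with the operators*, with $L$ in the role of the constants.

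Sections 2–4 prove (1) and (2). They are condensed versions of the arguments of [CH, PP, MS], and I claim no new method there. Defining the $\pi_i$ over $\bar A$ makes the residue field assumption unnecessary throughout. No result of [MS, MS1, MS2, PZ] is used.

### Results used

Besides textbook field theory, model theory and forking calculus, we use two facts.

- In algebraically closed fields, dimension is definable in families. So is the condition that a given number of polynomials of bounded degree generate a prime ideal [DS].
- The Kim–Pillay theorem [KP]: if an automorphism-invariant ternary relation satisfies symmetry, transitivity (in both directions), finite character, local character, extension, and the independence theorem over models, then the theory is simple and the relation is nonforking independence.

## 2. Extending the operators

Let $K\supseteq\bar A$ be a field. Since $\mathcal D(K)\to K^{t+1}$ is onto with nilpotent kernel, we have:

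**(U)** An element of $\mathcal D(K)$, or a square matrix over it, is invertible if all its images under the $\pi_i$ are.

**(H)** (Hensel's lemma.) If $f\in\mathcal D(K)[T]$ and $c_i\in K$ is a simple root of $\pi_i(f)$ for each $i$, then $f$ has exactly one root in $\mathcal D(K)$ lifting $(c_0,\dots,c_t)$.

**Lemma 3.**

(a) *Let $R$ be an $A$-subalgebra of a field $\Omega\supseteq\bar A$. Let $e:R\to\mathcal D(\Omega)$ be an $A$-algebra homomorphism such that $\pi_0e$ is the inclusion and every $\pi_ie$ is injective. Then $e$ extends uniquely to $\operatorname{Frac}R\to\mathcal D(\Omega)$. It extends further to a closed $\mathcal D$-field structure on some field containing $\Omega$.*

(b) *Let $R\supseteq\bar A$ be a subring of an algebraically closed $\mathcal D$-field, with $e(R)\subseteq\mathcal D(R)$. Then $\operatorname{Frac}R$ and its algebraic closure $R^{\rm alg}$ are $\mathcal D$-subfields. They are inversive if $\sigma_i(R)=R$ for all $i$.*

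(c) *Let $K,L$ be subfields of a field, linearly disjoint over $F$. Suppose they carry inversive $\mathcal D$-structures extending the same inversive structure on $F$. Then $KL$ has a unique $\mathcal D$-structure extending both, and it is inversive.*

*Proof.* (a) By (U), $e$ sends nonzero elements to units, so it extends uniquely to fractions.

Enlarge $\Omega$ to an algebraically closed field of cardinality greater than $|R|$. Each $\pi_ie$ then extends to an automorphism $\sigma_i$ of $\Omega$, with $\sigma_0=\mathrm{id}$. Extend $e$ to $\Omega$ one element at a time, by transfinite induction, keeping $\pi_ie=\sigma_i$. If $a$ is transcendental over the field reached so far, send it to any lift of $(\sigma_ia)_i$ and pass to fractions. If $a$ has minimal polynomial $f$, send it to the root of $f^e$ lifting $(\sigma_ia)_i$ given by (H).

(b) The fraction field is a $\mathcal D$-subfield by (U). Let $a\in R^{\rm alg}$ have minimal polynomial $f$ over it. Then $e(a)$ is a root of $f^e$ lifting the simple roots $\sigma_i(a)\in R^{\rm alg}$ of the $f^{\sigma_i}$. Existence in (H) over $R^{\rm alg}$ and uniqueness over the ambient field give $e(a)\in\mathcal D(R^{\rm alg})$. The last assertion is clear.

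(c) The ring generated by $K$ and $L$ is $K\otimes_FL$. So $x\otimes y\mapsto e(x)e(y)$ defines a homomorphism from it to $\mathcal D(KL)$. Its composite with $\pi_i$ is the automorphism $\sigma_i\otimes\sigma_i$ of $K\otimes_FL$. Apply the first assertion of (a) with $\Omega=KL$. ∎

## 3. The model companion

*Proof of Theorem 1(1).* The theory of $\mathcal D$-fields is inductive. It therefore suffices to show that the stated conditions are first-order and characterise the existentially closed $\mathcal D$-fields.

**The conditions are first-order.** The coefficient tuples of the $\pi_i$ form a definable set, since being a homomorphism $\mathcal D(K)\to K$ is a system of polynomial equations over $A$. So we can quantify over $i$, and being closed is first-order. For (G), present $X$ and $Y$ by generators of prime ideals, and express density as $\dim\pi_i(Y)=\dim X$.

**They are necessary.** Let $K$ be existentially closed. By Lemma 3(a), with $\Omega=K^{\rm alg}$, it has a closed extension. Hence $K$ is algebraically closed. Each $\sigma_i$ is then a $K$-linear combination of the $\partial_j$, so existential closedness also makes $\sigma_i$ onto.

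Given $X,Y$ as in (G), let $y\in\mathcal D(\Omega)^n$ be a generic point of $Y$ over $K$, for some field $\Omega\supseteq K$. Put $a=\pi_0y$. Each $\pi_iy$ is generic in $X^{\sigma_i}$. So for every polynomial $g$ over $K$ and every $i$,
$$g(a)=0\ \Rightarrow\ g\in I(X)\ \Rightarrow\ g^e(y)=0\ \Rightarrow\ g^{\sigma_i}(\pi_iy)=0\ \Rightarrow\ g^{\sigma_i}\in I(X^{\sigma_i})\ \Rightarrow\ g(a)=0 .$$
Thus $g(a)\mapsto g^e(y)$ is a well-defined homomorphism $K[a]\to\mathcal D(\Omega)$ satisfying the hypotheses of Lemma 3(a). The condition $e(x)\in Y$ therefore has a solution in an extension of $K$, and hence in $K$. This solution lies in $\pi_0(Y)\subseteq X$.

**They are sufficient.** Let $K$ be closed and satisfy (G). Consider a quantifier-free formula over $K$ with a solution in an extension. After choosing a disjunct and adding variables for inverses and subterms, we may assume that it is a system of polynomial equations over $K$ in the coordinates of $e(x)$.

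Let $b$ be a solution, and let $X$ and $Y$ be the loci of $b$ and $e(b)$ over $K$. Then $Y\subseteq\tau X$, because $f^e(e(b))=e(f(b))$. Also $\pi_ie(b)=\sigma_i(b)$ is generic in $X^{\sigma_i}$, because $\sigma_i(K)=K$. So (G) gives $a$ in $K$ with $e(a)\in Y$, and $a$ solves the system. ∎

In [MS] the axioms are stated for integral domains with injective $\sigma_i$. These embed in $\mathcal D$-fields by Lemma 3(a), so the existentially closed structures are the same.

## 4. Simplicity

From now on, parameter sets and closed subfields of $\mathbb U$ are small.

**Lemma 4.** *Let $F\subseteq\mathbb U$ be closed.*

(a) *Every small $\mathcal D$-field extension of $F$ embeds in $\mathbb U$ over $F$.*

(b) *Every $\mathcal D$-field embedding $F\to\mathbb U$ is a partial elementary map of $\mathbb U$.*

(c) *For closed subfields $K,L\supseteq F$ of $\mathbb U$, some $F$-conjugate of $K$ is linearly disjoint from $L$ over $F$.*

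*Proof.* Let $M,N$ be models extending $F$. Since $F$ is algebraically closed, $M\otimes_FN$ is a domain. By Lemma 3(c), $M$ and $N$ embed over $F$ in a common $\mathcal D$-field, hence in a common model. Model completeness gives $M\equiv_FN$. This proves (b), and also (a) by saturation. For (c), embed the $\mathcal D$-field $\operatorname{Frac}(K\otimes_FL)$ in $\mathbb U$ over $L$, and use (b). ∎

*Proof of Theorem 1(2).* The smallest closed field $F\supseteq S$ is obtained by closing $S\cup\bar A$ under field operations, the $\partial_j$, the $\sigma_i^{-1}$, and roots of polynomials. So $F\subseteq\operatorname{acl}(S)$. By Lemma 4(c), an element outside $F$ has $F$-conjugates outside any given small set. Hence $F=\operatorname{acl}(S)$. Lemma 3(b) now gives
$$\operatorname{acl}(K\cup L)=(KL)^{\rm alg}\qquad\text{for closed }K,L.\tag{$*$}$$

Define $\downarrow$ by linear disjointness, as in the theorem. Over an algebraically closed field, linear disjointness is the same as algebraic independence. We check the Kim–Pillay conditions.

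Invariance, symmetry and finite character are immediate. Transitivity follows from $(*)$ and transitivity of algebraic independence. Extension is Lemma 4(c).

For local character, take a finite tuple $a$ and a set $S$. Choose $\emptyset=S_0\subseteq S_1\subseteq\cdots\subseteq S$, each of size at most $|A|$, so that $\operatorname{acl}(S_na)$ is algebraically independent from $\operatorname{acl}(S)$ over $\operatorname{acl}(S_{n+1})$. This is possible because the locus of a finite tuple is defined by finitely many parameters. Then $a$ is independent from $S$ over $\bigcup_nS_n$.

**The independence theorem.** Let $F\subseteq K,L$ be closed. Suppose
$$K\downarrow_FL,\qquad a\equiv_Fb,\qquad a\downarrow_FK,\qquad b\downarrow_FL .$$
Put $N=(KL)^{\rm alg}$. The pairs $(\operatorname{acl}(Fa),a)$ and $(\operatorname{acl}(Fb),b)$ are isomorphic over $F$. Place a copy $(E,d)$ of them in an algebraically closed pure field containing $N$, with $E$ linearly disjoint from $N$ over $F$.

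By $(*)$ and linear disjointness, the isomorphism $\operatorname{acl}(Fa)\to E$ and the identity of $K$ extend to a field isomorphism $\operatorname{acl}(Ka)\to(KE)^{\rm alg}$. Use it to make $(KE)^{\rm alg}$ a closed $\mathcal D$-field. Do the same for $(LE)^{\rm alg}$, using $b$. These two fields are linearly disjoint over $E$, so Lemma 3(c) makes
$$M=(KE)^{\rm alg}(LE)^{\rm alg}$$
an inversive $\mathcal D$-field. Its structure agrees with that of $N$ on $K$ and on $L$, hence on $KL$.

We claim that $M\cap N=KL$. Write $z\in M\cap N$ as
$$z=\frac{\sum_r u_rv_r}{\sum_r u'_rv'_r},\qquad u_r,u_r'\in(KE)^{\rm alg},\quad v_r,v'_r\in(LE)^{\rm alg}.$$
For some finite tuple $w$ from $E$, the $u_r,u_r'$ are roots of nonzero polynomials over $K[w]$, and the $v_r,v_r'$ are roots of nonzero polynomials over $L[w]$. Let $\varphi(w)$ be the ring formula over $N$ saying that these polynomials have nonzero leading coefficients and have roots expressing $z$ as above, with nonzero denominator.

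By quantifier elimination for algebraically closed fields, $\varphi$ holds on a dense open subset of the locus of $w$ over $N$. This locus is defined over the algebraically closed field $F$, so its $F$-points are dense. Thus $\varphi(w_0)$ holds for some $w_0$ from $F$. The corresponding roots lie in $K$ and $L$, so $z\in KL$. This proves the claim.

Since $N/KL$ is Galois, the claim shows that $M$ and $N$ are linearly disjoint over $KL$. By Lemmas 3(c) and 4(a), $MN$ is a $\mathcal D$-field that embeds in $\mathbb U$ over $N$. The image of $d$ is independent from $N$ over $F$. By Lemma 4(b), it realises $\operatorname{tp}(a/K)\cup\operatorname{tp}(b/L)$. ∎

## 5. Commuting derivations

Let $k\subseteq F$ be closed subfields of $\mathbb U$. A $k$-derivation $\delta:F\to\mathbb U$ extends coordinatewise to a derivation $\mathcal D(F)\to\mathcal D(\mathbb U)$, again written $\delta$. It commutes with the $\pi_i$, since their coefficients lie in $k$.

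Call $\delta$ *commuting* if $e\delta=\delta e$ on $F$, that is, if it commutes with every $\partial_j$. A commuting derivation maps $F\cap C$ into $C$, because $e(\delta c)=\delta(c\otimes1)=\delta c\otimes1$.

Recall that in characteristic zero, a $k$-derivation from $F$ into any $F$-vector space is determined by its values on a transcendence basis, and these values may be chosen freely.

**Lemma 5.** *Let $k\subseteq F$ be closed, with $\operatorname{trdeg}(F/k)$ finite.*

(a) *An element of $F$ killed by all commuting $k$-derivations $F\to\mathbb U$ lies in $k$.*

(b) *There is a closed $F'\supseteq F$, of finite transcendence degree over $k$, such that every commuting $k$-derivation $F\to\mathbb U$ takes its values in $F'C$.*

*Proof.* Let $x=(x_1,\dots,x_n)$ be a transcendence basis of $F/k$, with partial derivatives $d_1,\dots,d_n:F\to F$. The $k$-derivations $F\to\mathbb U$ are the maps $\delta_v=\sum_sv_sd_s$, for column vectors $v\in\mathbb U^n$. Put
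$$J=\big(d_s(e(x_r))\big)_{r,s}\in \mathrm{Mat}_n(\mathcal D(F)).$$

The map $\eta=e\delta_v-\delta_ve$ is additive, vanishes on $k$, and satisfies
$$\eta(fg)=e(f)\eta(g)+e(g)\eta(f).$$
So it is a $k$-derivation into $\mathcal D(\mathbb U)$, viewed as an $F$-vector space through $e$. It is zero exactly when it vanishes on $x$. Therefore
$$\delta_v\text{ is commuting}\iff e(v)=Jv.\tag{$**$}$$

The matrix $\pi_i(J)$ is the Jacobian of $\sigma_i(x)$ with respect to $x$. It is invertible, since $\sigma_i(x)$ is another transcendence basis of $F/k$. It is the identity for $i=0$. By (U), $J$ is invertible.

Let $Z$ be an $n\times n$ matrix of indeterminates, and extend $e$ to $F[Z]$ by $e(Z)=JZ$. Then $\pi_ie$ acts as $\sigma_i$ on $F$ and sends $Z$ to $\pi_i(J)Z$. So it is an automorphism of $F[Z]$, and the identity for $i=0$. By Lemmas 3(a) and 4(a), we may regard $F(Z)$ as a $\mathcal D$-subfield of $\mathbb U$. By Lemma 3(b), $F'=F(Z)^{\rm alg}$ is closed.

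The columns of $Z$ solve $e(v)=Jv$ and form a basis of $\mathbb U^n$. By $(**)$, an element killed by all commuting $k$-derivations is therefore killed by all $k$-derivations. So it is algebraic over $k$, and lies in $k$. This proves (a).

If $e(v)=Jv$, then $e(Z^{-1}v)=(JZ)^{-1}Jv=Z^{-1}v$. Hence $v\in ZC^n$, and $\delta_v(F)\subseteq F'C$. This proves (b). ∎

*Proof of Theorem 2.* Using Lemma 5(b), put
$$F_0=F,\qquad F_{m+1}=F_m',\qquad B=\bigcup_mF_m .$$
Let $L\supseteq k$ be closed. Let $l_1,\dots,l_r\in L$ be a minimal linearly dependent family over $BC$, say
$$l_1+h_2l_2+\dots+h_rl_r=0,\qquad h_j\in BC .$$
It suffices to show that every $h_j$ lies in $L$.

All the $h_j$ lie in $F_m(c)$, for some $m$ and some finite tuple $c$ from $C$. The field $N=(LF_m(c))^{\rm alg}$ is closed by Lemma 3(b), and has finite transcendence degree over $L$.

Let $\delta:N\to\mathbb U$ be any commuting $L$-derivation. Its restriction to $F_m$ is a commuting $k$-derivation, so $\delta(F_m)\subseteq F_{m+1}C$. Also $\delta c$ is a tuple from $C$. Hence $\delta h_j\in BC$ for every $j$. Applying $\delta$ to the relation gives
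$$(\delta h_2)l_2+\dots+(\delta h_r)l_r=0 .$$
By minimality, every $\delta h_j$ is zero. Lemma 5(a), applied to $L\subseteq N$, now gives $h_j\in L$. ∎

## 6. The canonical base property and the dichotomy

Let $\operatorname{tp}(a/k_0)$ be finite-dimensional, and put $k=\operatorname{acl}(k_0)$ and $F=\operatorname{acl}(ka)$. Then $\operatorname{trdeg}(F/k)$ is finite. Indeed, let $R$ be the substructure generated by $ka$. By Lemma 3(b), $R^{\rm alg}$ is a $\mathcal D$-field, and it has finite transcendence degree over $k$. Its subfield $\sigma_i(R^{\rm alg})$ is algebraically closed and has the same transcendence degree over $\sigma_i(k)=k$, so it equals $R^{\rm alg}$. Thus $R^{\rm alg}$ is closed, and equals $F$.

*Proof of Theorem 1(3).* Take $B$ from Theorem 2. Every $F$-conjugate of $B$ has the same property, so we may assume $B\downarrow_FL$.

Let $x$ be a transcendence basis of $F/k$. Since $x$ lies in $BC$, Theorem 2 gives
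$$\operatorname{trdeg}(x/L)=\operatorname{trdeg}(x/BC\cap L)=\operatorname{trdeg}(x/k(b))$$
for some finite tuple $b$ from $BC\cap L$. Put $E=\operatorname{acl}(kb)\subseteq L$. Then $\operatorname{trdeg}(x/E)=\operatorname{trdeg}(x/L)$, and $\operatorname{acl}(E\cup F)=E(x)^{\rm alg}$ by $(*)$. So $F\downarrow_EL$. In summary,
$$F\downarrow_{kb}L,\qquad B\downarrow_FL,\qquad b\in L\cap B(c)\ \text{ for a finite tuple }c\text{ from }C.\tag{$\dagger$}$$
Since $k=\operatorname{acl}(k_0)$ and $F=\operatorname{acl}(k_0a)$, this proves (3). ∎

The passage from (3) to (4) is the usual Morley sequence argument, as in [PZ].

*Proof of Theorem 1(4).* Let $p$ be a finite-dimensional type of SU-rank one over $k_0$ that is not almost internal to $C$. Put $k=\operatorname{acl}(k_0)$.

We first show that
$$u\downarrow_Sc\tag{$\ddagger$}$$
for every $S\supseteq k$, every tuple $u$ of realisations of $p$, and every finite tuple $c$ from $C$. By finite character and transitivity, we may assume $u$ is a single realisation. If $u\in\operatorname{acl}(S)$, there is nothing to prove. Otherwise $u\downarrow_{k_0}S$, by rank one. Since $p$ is not almost internal, $u\notin\operatorname{acl}(Sc)$. Rank one now gives $u\downarrow_{k_0}Sc$, and $(\ddagger)$ follows.

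Let $a$ be a finite tuple of realisations of $p$; its type over $k_0$ is finite-dimensional. Put $F=\operatorname{acl}(ka)$, and let $M\supseteq k$ be closed. Choose a Morley sequence $(a_i)_{i\le\omega}$ in $\operatorname{tp}(a/M)$ with $a_\omega=a$, and put $L=\operatorname{acl}(k\,a_{<\omega})$. Then
$$F\downarrow_ML\qquad\text{and}\qquad F\downarrow_LM .$$
The first holds because the sequence is independent over $M$. The second holds because, by indiscernibility, $\operatorname{tp}(a/Ma_{<\omega})$ is finitely satisfiable in $a_{<\omega}$.

Take $B,b,c$ as in $(\dagger)$ for this $F$ and $L$. By $(\ddagger)$, $L\downarrow_Bc$. Together with $L\downarrow_FB$, this gives $L\downarrow_FBc$. Since $b$ lies in $L\cap B(c)$, it lies in $F$. Since $F\downarrow_ML$, we have $F\cap L\subseteq M$, so $b$ lies in $M$ as well.

Finally, $F\downarrow_{kb}L$ and $F\downarrow_LM$ give $F\downarrow_{kb}M$ by transitivity. As $kb\subseteq F\cap M$, we conclude that
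$$a\downarrow_{\operatorname{acl}(k_0a)\cap M}M .$$
Hence $\operatorname{Cb}(a/M)$ is bounded over $k_0a$, and $p$ is one-based. ∎
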